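\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\cwd}{\operatorname{cwd}}
\newcommand{\Tiso}{T_{\mathrm{iso}}}
\newcommand{\Tdom}{T_{\mathrm{dom}}}
\newcommand{\Tham}{T_{\mathrm{ham}}}
\newcommand{\Tcut}{T_{\mathrm{cut}}}
\newcommand{\Tcol}{T_{\mathrm{col}}}

\title{Minimal hereditary classes of unbounded clique-width\\ that encode every graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

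\begin{document}
\maketitle

\begin{abstract}
We give a general method for constructing minimal hereditary classes of unbounded clique-width. Take any family of graphs of unbounded clique-width whose vertices lie in columns, with edges only within columns and between consecutive columns, such that boundedly many consecutive columns have bounded clique-width. We show that one can always join pairs of columns completely so that the resulting graphs generate a minimal class.

It follows that minimal classes can be far more complicated than the familiar grid-like examples. For every function $\omega$ tending to infinity, some minimal class contains every large $n$-vertex graph up to subdividing each edge at most $\omega(n)$ times and applying an $\omega(n)$-flip. No constant can replace $\omega$ here. The same class has unbounded twin-width, and has members with at most $N$ vertices and clique-width at least $N/\omega(N)$.

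We also obtain a single hereditary class on which \textsc{Colouring}, \textsc{Dominating Set}, \textsc{Hamiltonian Cycle} and \textsc{Max-Cut} are NP-complete and \textsc{Graph Isomorphism} is GI-complete, although all five problems can be solved in polynomial time on each of its proper hereditary subclasses.
\end{abstract}

\section{Introduction}

The first minimal hereditary classes of unbounded clique-width to be found were the bipartite permutation graphs and the unit interval graphs, see Lozin~\cite{lozin}. Further examples are due to Atminas, Brignall, Lozin and Stacho~\cite{abls}, Collins, Foniok, Korpelainen, Lozin and Zamaraev~\cite{collins}, Dawar and Sankaran~\cite{ds}, and Brignall and Cocks~\cite{bc1}. In~\cite{bc2}, Brignall and Cocks placed all of these, except the power graphs, in one framework. Its vertices lie in columns, consecutive columns are joined in one of four regular patterns, and non-consecutive columns may be joined completely by \emph{bonds}. They end by suggesting that the bonds may conceal minimal classes of other kinds.

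Behind this programme lies the hope that minimal classes are simple witnesses to large clique-width, as grids are for minors and comparability grids are for vertex-minors~\cite{gkmw}. The examples above support that hope, since they are built on grids or paths. This paper shows that it fails, both structurally and algorithmically.

Our main tool allows the regular patterns between consecutive columns to be replaced by arbitrary graphs. Call a family of graphs arranged in columns \emph{narrow} if, for each $r$, the subgraphs induced by $r$ consecutive columns have bounded clique-width. We prove that \emph{every} narrow family of unbounded clique-width can be supplied with bonds so that it generates a minimal class (Theorem~\ref{thm-general}). This applies, for instance, to the family of all planar graphs. From a suitable narrow family we obtain the following.

\begin{enumerate}[label=(\alph*)]
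\item For every $\omega:\mathbb N\to\mathbb N$ tending to infinity, there is a minimal class containing an $\omega(n)$-flip of a subdivision of every large $n$-vertex graph, each edge being replaced by a path of length at most $\omega(n)$ (Theorem~\ref{thm-universal}). This is false for bounded $\omega$ (Proposition~\ref{prop-sharp}).
\item The same class has unbounded twin-width, and its clique-width, mim-width and sim-width reach $N/\omega(N)$ on graphs with at most $N$ vertices. It is therefore minimal for all four parameters at once.
\item There is a minimal class on which \textsc{Colouring}, \textsc{Dominating Set}, \textsc{Hamiltonian Cycle} and \textsc{Max-Cut} are NP-complete and \textsc{Graph Isomorphism} is GI-complete. Forbidding any one of its members as an induced subgraph makes all five problems polynomial (Theorem~\ref{thm-hard}).
\end{enumerate}

Statement (b) bears on the search for induced obstructions to small width. Bonnet~\cite{bonnet} sought simple induced subgraphs that retain large treewidth, and Alecu, Bonnet, Bureo Villafana and Trotignon~\cite{abbt} showed that any given graph can be forced to appear in all such subgraphs of a suitable class. For recent work on clique-width see Duron, M\"ahlmann and Toru\'nczyk~\cite{dmt}. These results leave room for a weak grid theorem, saying that each hereditary class of unbounded clique-width has a subclass of unbounded clique-width and bounded twin-width, where the bound may depend on the class. By (b) there is no such theorem. Nor is there one with `bounded twin-width' replaced by `clique-width $O(N^{1-\varepsilon})$ for some $\varepsilon>0$'.

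Statement (c) addresses the algorithmic motivation for minimal classes. A \emph{minimal hard class} for a problem is a hereditary class on which the problem is hard, and on each of whose proper hereditary subclasses it is polynomial. Such classes need not exist, which is the reason for the theory of boundary classes~\cite{abkl}. Malyshev~\cite{malyshev} found examples for list-ranking problems, and showed that there are none for recognising a hereditary property such as $3$-colourability. We are not aware of an earlier example for any of the five problems in (c).

Several ingredients come from earlier work. Bonds are taken from~\cite{bc2}. Classifying positions by the largest power of $2$ dividing them, so that a short interval has at most one position of high type, is the idea behind the power graphs of Lozin, Razgon and Zamaraev~\cite{lrz}. Inheriting adjacency from ancestors in a forest is the tree model used for twin-width~\cite{bnost}, and making every long path pick up a prescribed graph is an idea from layered wheels~\cite{abbt}. The new step is to make the construction refer to itself: the graph that decides which columns are bonded is the very graph being constructed.

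Section~\ref{sec-prelim} contains the definitions. We construct the classes in Section~\ref{sec-construction} and prove their minimality in Section~\ref{sec-minimal}. Statements (a)--(c) are proved in Section~\ref{sec-examples}, and Section~\ref{sec-conclude} lists what remains open.

\section{Preliminaries}\label{sec-prelim}

\subsection{Graphs and classes}

Graphs are simple, and are finite apart from the graphs $S$ and $\PPP$ of Section~\ref{sec-construction}. We write $x\sim y$ for adjacency and $G[X]$ for the subgraph induced by $X$. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. The hereditary class \emph{generated} by a family of graphs consists of all their induced subgraphs, up to isomorphism. A hereditary class is \emph{minimal} if it has unbounded clique-width and all its proper hereditary subclasses have bounded clique-width.

A \emph{$c$-flip} of a graph is obtained by partitioning its vertices into at most $c$ parts and complementing the adjacency between some pairs of parts, where the two parts of a pair may coincide.

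\subsection{Layered graphs and bonds}

A \emph{layered graph} is a graph whose vertices are partitioned into \emph{columns} $C_0,C_1,\dots$, possibly empty, so that each edge lies within a column or joins consecutive columns. The columns met by a connected subgraph are therefore consecutive. For $|p-q|\ge2$, adding the \emph{bond} $(p,q)$ means adding all edges between $C_p$ and $C_q$.

A family of layered graphs is \emph{narrow} if there is a function $f$ such that, in each member, any $r$ consecutive columns induce a graph of clique-width at most $f(r)$.

\subsection{Clique-width and related parameters}

A \emph{$k$-expression} builds a graph using $k$ labels and four operations: creating a labelled vertex, taking a disjoint union, adding all edges between two distinct labels, and changing one label into another. The \emph{clique-width} $\cwd(G)$ is the least $k$ for which $G$ has a $k$-expression. It does not increase on passing to induced subgraphs. A bound $k\ge2$ on it is preserved by disjoint unions and by replacing a vertex with a clique of twins, and graphs of bounded treewidth have bounded clique-width~\cite{co}.

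\begin{lemma}\label{lem-colours}
Colour the vertices of $G$ with $c$ colours, and obtain $G'$ by adding all edges, or deleting all edges, between some pairs of distinct colour classes. Then $\cwd(G')\le c\cdot\cwd(G)$.
\end{lemma}
\begin{proof}
In an expression for $G$, record the colour of each vertex as a second coordinate of its label. Omit the joins between colours whose edges are to be deleted, and perform the extra joins at the end.
\end{proof}

The remaining facts are needed only in Section~\ref{sec-examples}. A \emph{branch decomposition} of $G$ is a tree of maximum degree at most $3$ with leaf set $V(G)$. Each of its edges defines a cut of $G$. The \emph{sim-width} of $G$ is the minimum, over branch decompositions, of the largest size of an induced matching of $G$ all of whose edges cross one of these cuts~\cite{kkst}. \emph{Rank-width} is defined in the same way from the rank over $\mathbb F_2$ of the adjacency matrix across a cut. We use the following.

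\begin{enumerate}[label=(F\arabic*)]
\item Sim-width is at most mim-width, which is at most rank-width, which is at most clique-width. Rank-width is bounded on a class if and only if clique-width is~\cite{kkst,os}.
\item Rank-width does not increase on passing to a vertex-minor, and is at most treewidth plus one~\cite{oum}. In particular, subdividing edges does not decrease it.
\item A class of bounded twin-width has at most $2^{O(N)}$ non-isomorphic graphs on $N$ vertices~\cite{bnost}.
\item For even $n$ there are at least $n^{n/2}2^{-O(n)}$ non-isomorphic cubic graphs on $n$ vertices. There is $\varepsilon>0$ such that, for all large even $n$, one of them is an \emph{expander}: every partition of its vertices into two parts, each of size at least $n/3$, is crossed by at least $\varepsilon n$ edges~\cite{bollobas}.
\end{enumerate}

\section{The graph classes $\GGG(\bS,\bfm)$}\label{sec-construction}

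Let $\bS=(S_1,S_2,\dots)$ be a sequence of non-empty layered graphs on disjoint vertex sets. Let $\bfm=(m_1,m_2,\dots)$ be a sequence of integers with
\[0\le m_j<j\qquad\text{and}\qquad m_j\to\infty.\]
Write $S$ for the union of the graphs $S_j$, and say that the vertices of $S_j$ have \emph{level} $j$. List the vertices of $S$ as $u_1,u_2,\dots$ in order of non-decreasing level. Thus $u_t$ has level at most $t$.

\subsection{Types and ancestors}

For $p\ge1$ let $\nu(p)$ be the exponent of the largest power of $2$ dividing $p$. In $S_j$, the \emph{type} of column $p$, and of each of its vertices, is $0$ if $p=0$ and is $\min\{\nu(p),m_j\}$ otherwise. Only positive even columns can have positive type.

A vertex of type $t\ge1$ has \emph{parent} $u_t$, and a vertex of type $0$ has no parent. Since $t\le m_j<j$, a parent has smaller level than its child. The \emph{ancestors} of $x$ are $x$ itself, its parent, the parent of its parent, and so on. We call $x$ a \emph{descendant} of each of these vertices.

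\begin{obs}\label{obs-basic}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A vertex has at most one ancestor on each level. Hence no edge of $S$ joins two ancestors of the same vertex.
\item If both ends of an edge of $S$ have positive type, then they lie in the same column and so have the same parent.
\end{enumerate}
\end{obs}

\subsection{The infinite graph $\PPP$}

Define a graph $\PPP$ on the vertices of $S$ by the rule
\[x\sim y\quad\Longleftrightarrow\quad\text{an edge of $S$ joins an ancestor of $x$ to an ancestor of $y$.}\]
By Observation~\ref{obs-basic}(a) there are no loops. From here to the end of Section~\ref{sec-minimal}, $\sim$ means adjacency in $\PPP$. Put
\[G_j=\PPP[V(S_j)],\qquad H_\ell=\PPP[\{u_1,\dots,u_\ell\}],\]
and let $\GGG(\bS,\bfm)$ be the hereditary class generated by $G_1,G_2,\dots$.

\begin{prop}\label{prop-bonds}
The graph $G_j$ is obtained from $S_j$ by adding a bond between two columns whenever their types $s,t$ are positive and $u_s\sim u_t$. Consequently $G_j$ is an $(m_j+1)$-flip of $S_j$, and $\cwd(S_j)\le(m_j+1)\cwd(G_j)$.
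\end{prop}
\begin{proof}
Let $x,y$ have level $j$. Their only ancestors on level $j$ are themselves, and their other ancestors are those of their parents. So $x\sim y$ if and only if either $xy\in E(S_j)$, or both have parents and these are adjacent in $\PPP$. Adjacent parents are distinct, so in the second case $x$ and $y$ lie in distinct even columns. This proves the first assertion.

By Observation~\ref{obs-basic}(b), $S_j$ has no edges between distinct positive types. Hence $G_j$ is a flip of $S_j$ along the partition into types, and the inequality follows from Lemma~\ref{lem-colours}.
\end{proof}

\section{$\GGG(\bS,\bfm)$ graph classes that are minimal}\label{sec-minimal}

Every member of $\GGG(\bS,\bfm)$ is an induced subgraph of some $H_\ell$. We therefore need to bound the clique-width of the $H_\ell$-free induced subgraphs of $\PPP$. For a finite set $X$ of vertices, let $X^\uparrow$ be the set of all ancestors of its members.

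\subsection{Long connected subgraphs}

\begin{lemma}\label{lem-long}
Suppose that $m_j\ge\ell$ and that $S_j$ has a connected subgraph $K$ which lies in $X^\uparrow$ and meets at least $2^{\ell+1}$ columns. Then $\PPP[X]$ has an induced subgraph isomorphic to $H_\ell$.
\end{lemma}
\begin{proof}
For each $t\in\{1,\dots,\ell\}$, the subgraph $K$ meets a column $p\equiv2^t\pmod{2^{t+1}}$, and this column has type $t$. Choose a vertex $x_t$ of $K$ in it and a descendant $y_t\in X$ of $x_t$. The vertices $y_t$ are distinct, because their ancestors on level $j$ are. We claim that for $s\ne t$ we have $y_s\sim y_t$ if and only if $u_s\sim u_t$.

Every ancestor of $u_t$ is an ancestor of $y_t$, which gives one direction. Conversely, suppose an edge of $S_i$ joins an ancestor $y_s'$ of $y_s$ to an ancestor $y_t'$ of $y_t$. If $i\ge j$, then $y_s'$ and $y_t'$ are descendants of $x_s$ and $x_t$ respectively, so both have positive type. By Observation~\ref{obs-basic}(b) they have the same parent. When $i=j$ this says that $u_s=u_t$, and when $i>j$ it implies that $x_s=x_t$. Both are false, so $i<j$. Then $y_s'$ and $y_t'$ are ancestors of $u_s$ and $u_t$, and $u_s\sim u_t$.
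\end{proof}

\subsection{Pieces and their clique-width expressions}

The ancestor chains in $\PPP$ have unbounded length. The point of the next lemma is that this costs no additional labels.

\begin{lemma}\label{lem-short}
If $\bS$ is narrow, then for each $\ell$ the finite $H_\ell$-free induced subgraphs of $\PPP$ have bounded clique-width.
\end{lemma}
\begin{proof}
Let $f$ witness that $\bS$ is narrow, and put $L=2^{\ell+1}$ and $k=f(L)$. Choose $J\ge\ell$ such that $m_j\ge\ell$ for all $j>J$. Call a vertex \emph{low} if its level is at most $J$, and \emph{high} otherwise. Let $M$ be the number of low vertices, which is finite.

Suppose that $\PPP[X]$ is $H_\ell$-free, and put $Y=X^\uparrow$. We prove that
\begin{equation}\label{eq-bound}
\cwd(\PPP[Y])\le(2k+1)(M+1).
\end{equation}
This suffices, since $X\subseteq Y$ and the right-hand side does not depend on $X$.

\medskip\noindent\emph{Step 1: the pieces form a forest.}
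A \emph{piece} is a component of the subgraph of $S$ induced by the high vertices of $Y$. By Lemma~\ref{lem-long}, a piece $K$ meets fewer than $L$ columns, so $\cwd(K)\le k$.

Suppose that $x\in K$ has a high parent $u_t$. Since $u_t$ has level at most $t$, we have $t>J\ge\ell$, so the index of the column of $x$ is divisible by $L$. The piece $K$ meets at most one such column. Hence all vertices of $K$ that have a high parent have the same one. If it exists, we denote it by $\pi(K)$ and say that $K$ \emph{hangs from} $\pi(K)$. The vertex $\pi(K)$ belongs to a piece of smaller level, so this relation arranges the pieces in a rooted forest.

For a piece $K$ and a high vertex $v\in Y$, define recursively
\[D(K)=\bigcup_{v\in K}D(v),\qquad D(v)=\{v\}\cup\bigcup_{K:\ \pi(K)=v}D(K).\]
All these unions are disjoint. The sets $D(K)$ and $D(v)\setminus\{v\}$ are unions of pieces, and the vertices of $D(v)\setminus\{v\}$ have larger level than $v$. Both $D(K)$ and $D(v)$ contain all descendants in $Y$ of their members. Following parents from a vertex of $D(v)$ also shows:
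\begin{enumerate}[label=($*$)]
\item if $x\in D(v)$ has a high ancestor $x'\notin D(v)\setminus\{v\}$, then $x$ is a descendant of $v$ and $x'$ is an ancestor of $v$.
\end{enumerate}

\noindent\emph{Step 2: edges inherited from high ancestors.}
Let $Q$ be the graph on the high vertices of $Y$ in which $x$ and $y$ are adjacent when an edge $x'y'$ of $S$ joins a high ancestor $x'$ of $x$ to a high ancestor $y'$ of $y$. Such $x'$ and $y'$ lie in a common piece. We establish three properties of $Q$.

\begin{enumerate}[label=(\roman*)]
\item \emph{$Q[D(v)]$ is the disjoint union of the vertex $v$ and the graphs $Q[D(K)]$ with $\pi(K)=v$.}

Suppose that $x\in D(K)$ and $y\in D(v)\setminus D(K)$ are adjacent, with witnesses $x',y'$. Since $y\notin D(K)$, we have $y'\notin D(K)$, and so $x'\notin D(K)$. Thus $x'$ is an ancestor of $\pi(K)=v$. It follows that the level of $y'$ is at most that of $v$, so by ($*$) the vertex $y'$ is also an ancestor of $v$. This contradicts Observation~\ref{obs-basic}(a).

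\item \emph{Let $v\ne w$ belong to a piece $K$. Then $x\in D(v)$ and $y\in D(w)$ are adjacent in $Q$ if and only if $vw\in E(K)$, $x$ is a descendant of $v$, and $y$ is a descendant of $w$.}

The condition is clearly sufficient. Conversely, take witnesses $x',y'$. If $x'\in D(v)\setminus\{v\}$, then $y'$, and hence $y$, lies in $D(v)$, which is impossible. So by ($*$), $x$ is a descendant of $v$ and $x'$ is an ancestor of $v$. The same holds for $y$, $y'$ and $w$. As $x'$ and $y'$ have the same level, either $(x',y')=(v,w)$ or both are ancestors of $\pi(K)$. Observation~\ref{obs-basic}(a) excludes the latter.

\item \emph{$Q$ is the disjoint union of the graphs $Q[D(K)]$, taken over the pieces $K$ that hang from no vertex.}

Indeed, for such $K$, all high ancestors of a vertex of $D(K)$ lie in $D(K)$.
\end{enumerate}

\noindent\emph{Step 3: an expression for $Q$.}
We use the $2k$ labels $(i,b)$, with $1\le i\le k$ and $b\in\{0,1\}$, and one \emph{dead} label. We show by induction from the leaves of the forest that $Q[D(K)]$ can be built with these labels so that, at the end, the descendants of $\pi(K)$ share one label that is not dead and all other vertices are dead. If $\pi(K)$ is undefined, all vertices are to be dead.

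By (i) and the induction hypothesis, for each $v\in K$ we can build $Q[D(v)]$ so that the descendants of $v$ have any one prescribed label and all other vertices are dead. Take a $k$-expression for $K$. Add to each label a second coordinate $b$, equal to $1$ exactly for the vertices that have a high parent. Now replace the creation of each vertex $v$ by the expression for $Q[D(v)]$ in which the descendants of $v$ receive the label of $v$.

The operations inherited from the expression for $K$ never touch the dead label. By (ii), they create exactly the remaining edges of $Q[D(K)]$. At the end, the vertices whose label has $b=1$ are precisely the descendants of $\pi(K)$ in $D(K)$. Give them a common label and make all other vertices dead. This completes the induction, and (iii) gives $\cwd(Q)\le2k+1$.

\medskip\noindent\emph{Step 4: edges inherited from low ancestors.}
Add the low vertices of $Y$ to $Q$ as isolated vertices. For $x\in Y$, let $\lambda(x)$ be the low ancestor of $x$ of greatest level, if there is one. The low ancestors of $x$ are exactly the ancestors of $\lambda(x)$. Hence $x\sim y$ if and only if either $xy\in E(Q)$, or $\lambda(x)$ and $\lambda(y)$ both exist and $\lambda(x)\sim\lambda(y)$. Colour each $x$ by $\lambda(x)$, using one further colour when it does not exist. Lemma~\ref{lem-colours} now gives~\eqref{eq-bound}.
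\end{proof}

\subsection{When $\GGG(\bS,\bfm)$ is a minimal class}

\begin{thm}\label{thm-proper}
If $\bS$ is narrow, then every proper hereditary subclass of $\GGG(\bS,\bfm)$ has bounded clique-width.
\end{thm}
\begin{proof}
A proper hereditary subclass omits some $H\in\GGG(\bS,\bfm)$, and $H$ is an induced subgraph of some $H_\ell$. All members of the subclass are then $H_\ell$-free, so Lemma~\ref{lem-short} applies.
\end{proof}

\begin{thm}\label{thm-general}
Let $\SSS$ be a class of graphs of unbounded clique-width, each with a fixed layering, and suppose that $\SSS$ is narrow. Let $\omega:\mathbb N\to\mathbb N$ tend to infinity. Then bonds can be added to the graphs in $\SSS$ so that the resulting graphs generate a minimal class, and so that each $n$-vertex graph is changed by an $\omega(n)$-flip.
\end{thm}
\begin{proof}
List the non-empty members of $\SSS$ as $S_1,S_2,\dots$, one from each isomorphism type, so that $|V(S_j)|\to\infty$. Put $c_j=\max_{i\le j}\cwd(S_i)$ and
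\[m_j=\min\bigl\{\,j-1,\ \lfloor\sqrt{c_j}\rfloor,\ \omega(|V(S_j)|)-1\,\bigr\}.\]
Then $m_j\to\infty$. For the infinitely many $j$ with $\cwd(S_j)=c_j$, Proposition~\ref{prop-bonds} gives $\cwd(G_j)\ge c_j/(\sqrt{c_j}+1)$. So $\GGG(\bS,\bfm)$ has unbounded clique-width, and it is minimal by Theorem~\ref{thm-proper}. Proposition~\ref{prop-bonds} also gives the claims about bonds and flips.
\end{proof}

In a breadth-first layering of a planar graph, any $r$ consecutive columns induce a graph of treewidth $O(r)$; this is the basis of Baker's method~\cite{baker}. We therefore have a first example.

\begin{cor}
For every $\omega$ tending to infinity, some minimal class contains an $\omega(n)$-flip of every $n$-vertex planar graph, for all $n$.
\end{cor}

\section{Examples of new minimal classes}\label{sec-examples}

\subsection{The test graphs and the class $\WWW_{\mathbf a}$}

Fix an odd positive integer $a$. A \emph{wire} between two vertices of column $0$ is a path of length $2a$ with new inner vertices, where the vertex at distance $i$ from one end is placed in column $\min\{i,2a-i\}$. Every edge of a wire has an end in an odd column. We define five kinds of layered \emph{test graphs}, summarised in Table~\ref{table-tests}.

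\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Test graph}&\textbf{Source problem}&\textbf{Target problem}\\\hline
$\Tiso(F)$&\textsc{Graph Isomorphism}&\textsc{Graph Isomorphism}\\\hline
$\Tdom(F)$&\textsc{Vertex Cover}&\textsc{Dominating Set}\\\hline
$\Tham(F)$&\textsc{Directed Hamiltonian Cycle}&\textsc{Hamiltonian Cycle}\\\hline
$\Tcut(F)$&\textsc{Max-Cut}&\textsc{Max-Cut}\\\hline
$\Tcol(\varphi)$&\textsc{3-Sat}&\textsc{Colouring}\\\hline
\end{tabular}
\caption{The five reductions}\label{table-tests}
\end{table}

\begin{enumerate}[label=(\alph*)]
\item For a graph $F$, form $\Tiso(F)$ by placing $V(F)$ in column $0$ and replacing each edge by a wire.

\item Form $\Tdom(F)$ from $\Tiso(F)$ by attaching a path $xx'x''$ to each vertex $x$ in an even column $p\ge0$. The new vertices $x'$ and $x''$ lie in column $p+1$.

\item Let $F$ be a loopless digraph with in-degrees and out-degrees at most $2$. The graph $\Tham(F)$ has two vertices $v^-,v^+$ in column $0$ for each $v\in V(F)$, a wire between $v^-$ and $v^+$, and an edge $v^+w^-$ for each arc $vw$.

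\item For a graph $F$ with ordered vertex set, $\Tcut(F)$ has a \emph{pair} $v,\bar v$ in column $0$ for each $v\in V(F)$, and a wire between $v$ and $\bar w$ for each edge $vw$ with $v<w$. Each inner wire vertex $x$ in an even column is paired with a new vertex $\bar x$ in the same column. Let $n'$ be the number of vertices in even columns, and put $h=(n')^2+2a|E(F)|+1$. Join the two vertices of each pair in column $p$ by $h$ paths of length $3$, whose inner vertices are new and lie in column $p+1$.

\item Let $\varphi$ be a $3$-CNF formula. We first lengthen it. For each clause $c$ and each $i\in\{1,2,3\}$, introduce variables $z_{c,i,1},\dots,z_{c,i,a}$, and write $z_{c,i,0}$ for the $i$-th literal of $c$. Replace $c$ by the clauses
\[z_{c,i,s-1}\vee\neg z_{c,i,s}\quad(1\le i\le3,\ 1\le s\le a)\qquad\text{and}\qquad z_{c,1,a}\vee z_{c,2,a}\vee z_{c,3,a}.\]
The new formula $\varphi'$ is satisfiable if and only if $\varphi$ is. Assign the original variables to column $0$, the variables $z_{c,i,s}$ with $s\ge1$ to column $2s$, the two-literal clauses to the columns $2s-1$ between their variables, and the three-literal clauses to column $2a+1$.

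The graph $\Tcol(\varphi)$ has two vertices $z^0,z^1$ for each variable $z$ of $\varphi'$, placed in the column of $z$. For each clause, with variables $z_1,\dots,z_d$ say, it has a clique $R$ of size $6a+2$ and a vertex $y$, placed in the column of the clause. Name $2d$ distinct vertices of $R$ as $t_1,f_1,\dots,t_d,f_d$. Put $r_i=f_i$ if $z_i$ occurs positively in the clause, and $r_i=t_i$ otherwise. Join $z_i^0$ to $R\setminus\{t_i\}$, join $z_i^1$ to $R\setminus\{t_i,f_i\}$, and join $y$ to $z_1^1,\dots,z_d^1$ and to $R\setminus\{r_1,\dots,r_d\}$.
\end{enumerate}

\begin{lemma}\label{lem-narrow}
There is an absolute constant bounding the clique-width of the subgraph induced by any $a$ consecutive columns of a test graph.
\end{lemma}
\begin{proof}
In the first four constructions, such a subgraph misses column $0$ or column $a$. After deleting either column, $\Tiso(F)$ and $\Tdom(F)$ become forests. The graph $\Tham(F)$ becomes a graph of maximum degree $2$ with pendant paths. The graph $\Tcut(F)$ becomes a subgraph of a forest in which some edges have been replaced by parallel paths. All of these have treewidth at most $2$.

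In $\Tcol(\varphi)$, the subgraph misses column $0$ or column $2a+1$. After deleting either, the incidence graph of the remaining variables and clauses is a forest. The unnamed vertices of each clique $R$ are twins. If we keep only one of them, each clause contributes at most eight vertices and each variable two, so the treewidth is bounded. Restoring the twins keeps the clique-width bounded.
\end{proof}

Call a sequence $\mathbf a=(a_j)$ of odd positive integers \emph{slow} if it is non-decreasing, tends to infinity, and satisfies $a_j\le a_j^*$, where
\[a_j^*=2\lfloor\log_2\log_2(j+1)\rfloor+1.\]
Note that $a_j^*\le j$, and that $\mathbf a^*=(a_j^*)$ is itself slow.

Given a slow sequence, let $S_j$ be the disjoint union of all the test graphs with parameter $a_j$ whose input is a graph or digraph on $\{1,\dots,j\}$, or a set of clauses in $j$ given variables. Put $m_j=a_j-1$ and
\[\WWW_{\mathbf a}=\GGG(\bS,\bfm).\]
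For each $r$, all but finitely many $j$ have $a_j\ge r$. So $\bS$ is narrow by Lemma~\ref{lem-narrow}, and Theorem~\ref{thm-proper} applies to $\WWW_{\mathbf a}$.

For a test graph $T$ in $S_j$, write $T^+=G_j[V(T)]\in\WWW_{\mathbf a}$. By Proposition~\ref{prop-bonds}, $T^+$ is obtained from $T$ by adding bonds between positive even columns, according to a rule that depends only on $j$. The arguments below work for any such bonds.

\subsection{Width parameters}

\begin{lemma}\label{lem-iso}
Let $F$ and $F'$ be graphs on $\{1,\dots,j\}$ of minimum degree at least $3$. Then $\Tiso(F)^+\cong\Tiso(F')^+$ if and only if $F\cong F'$.
\end{lemma}
\begin{proof}
An isomorphism from $F$ to $F'$ extends along the wires. The extension preserves columns, and hence bonds.

Conversely, in $\Tiso(F)^+$ every wire edge has an end of degree $2$, namely its end in an odd column. Both ends of a bond edge have degree at least $3$. So the wire edges are determined by the isomorphism type, and suppressing the vertices of degree $2$ in the graph they form recovers $F$.
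\end{proof}

\begin{lemma}\label{lem-expander}
If $F$ is a cubic expander on $\{1,\dots,n\}$, then $\Tiso(F)^+$ has at most $3a_nn$ vertices and has sim-width at least $\varepsilon n/(5a_n)$.
\end{lemma}
\begin{proof}
There are $n+(2a_n-1)\cdot3n/2$ vertices. Any branch decomposition has a cut with at least $n/3$ vertices of $F$ on each side. At least $\varepsilon n$ edges of $F$ cross this cut, and they include a matching of size at least $\varepsilon n/5$. The corresponding wires are disjoint, and no edge of $\Tiso(F)$ joins two of them.

Choose from each of these wires an edge crossing the cut. At least $\varepsilon n/(5a_n)$ of the chosen edges join the same two consecutive columns. No bond edge has both ends in these two columns, so the edges form an induced matching of $\Tiso(F)^+$.
\end{proof}

\begin{thm}\label{thm-universal}
For every $\omega:\mathbb N\to\mathbb N$ tending to infinity there is a minimal class $\CCC$ with the following properties.
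\begin{enumerate}[label=(\alph*)]
\item For all large $n$ and every $n$-vertex graph $F$, the class $\CCC$ contains an $\omega(n)$-flip of a graph obtained by replacing each edge of $F$ with a path of length at most $\omega(n)$.
\item For all large $N$, the class $\CCC$ contains a graph with at most $N$ vertices whose sim-width, and hence whose mim-width, rank-width and clique-width, is at least $N/\omega(N)$.
\item The number of non-isomorphic $N$-vertex graphs in $\CCC$ is not $2^{O(N)}$, and $\CCC$ has unbounded twin-width.
\end{enumerate}
\end{thm}
\begin{proof}
Let $a_j$ be the largest odd integer not exceeding $\min\{a_j^*,\ \min_{i\ge j}\omega(i)^{1/3}\}$. This defines a slow sequence. Put $\CCC=\WWW_{\mathbf a}$. By Lemma~\ref{lem-expander} and (F1), $\CCC$ has unbounded clique-width, so it is minimal by Theorem~\ref{thm-proper}.

(a) The graph $\Tiso(F)^+$ is an $a_n$-flip of $\Tiso(F)$, whose wires have length $2a_n$. For large $n$ we have $2a_n\le a_n^3\le\omega(n)$.

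(b) Put $n=2\lfloor N/(6a_N)\rfloor$, so that $a_n\le a_N$. For large $N$ we have $n\ge N/(4a_N)$. Lemma~\ref{lem-expander} then gives a member of $\CCC$ with at most $N$ vertices and sim-width at least
\[\frac{\varepsilon N}{20a_N^2}\ \ge\ \frac N{a_N^3}\ \ge\ \frac N{\omega(N)}.\]

(c) By Lemma~\ref{lem-iso} and (F4), the cubic graphs on $n$ vertices give $n^{n/2}2^{-O(n)}$ non-isomorphic members of $\CCC$, all with the same number $N\le3a_nn$ of vertices. Since $a_n=o(\log n)$, this is not $2^{O(N)}$. Now apply (F3).
\end{proof}

The assumption on $\omega$ in part (a) cannot be weakened to allow a constant.

\begin{prop}\label{prop-sharp}
Let $c$ be a constant. Suppose that, for all but finitely many graphs $F$, a hereditary class $\CCC$ contains a $c$-flip of a graph obtained by replacing each edge of $F$ with a path of length at most $c$. Then $\CCC$ is not minimal.
\end{prop}
\begin{proof}
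A $c$-flip changes the rank of each cut by at most $c$. Let $\DDD$ be generated by the members of $\CCC$ obtained from square grids. Grids have unbounded clique-width~\cite{gr}, so $\DDD$ does too, by (F1) and (F2). Every $N$-vertex member of $\DDD$ is a $c$-flip of a planar graph, which has treewidth $O(\sqrt N)$. It therefore has rank-width $O(\sqrt N)$.

On the other hand, any $\varepsilon n$ edges of a cubic graph contain an induced matching of size at least $\varepsilon n/13$. So a cubic expander on $n$ vertices has rank-width $\Omega(n)$. The corresponding member of $\CCC$ has $O(n)$ vertices and, by (F2), rank-width $\Omega(n)$. Hence $\DDD\ne\CCC$.
\end{proof}

\subsection{A minimal hard class}

Write $\gamma$, $\operatorname{vc}$ and $\operatorname{mc}$ for the domination number, the vertex cover number and the maximum size of a cut.

\begin{lemma}\label{lem-reductions}
For test graphs with parameter $a$, the following hold.
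\begin{enumerate}[label=(\alph*)]
\item $\gamma(\Tdom(F)^+)=|V(F)|+\frac32(a-1)|E(F)|+\operatorname{vc}(F)$.
\item If $F$ has at least two vertices, then $\Tham(F)^+$ is Hamiltonian if and only if $F$ has a directed Hamiltonian cycle.
\item If $\Tcut(F)^+$ has $P$ pairs and $B$ bond edges, then
\[\operatorname{mc}(\Tcut(F)^+)=3hP+B/2+(2a-1)|E(F)|+\operatorname{mc}(F).\]
\item $\Tcol(\varphi)^+$ is $(6a+2)$-colourable if and only if $\varphi$ is satisfiable.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $F_a$ be obtained from $F$ by replacing each edge with a path of length $a$. Identify its vertices with the vertices in even columns, and its edges with the wire vertices in odd columns. Subdividing an edge twice raises the vertex cover number by one, so
\[|V(F_a)|=|V(F)|+(a-1)|E(F)|,\qquad\operatorname{vc}(F_a)=\operatorname{vc}(F)+\tfrac12(a-1)|E(F)|.\]
The vertices $x'$ together with a vertex cover of $F_a$ form a dominating set. Conversely, a dominating set contains $x'$ or $x''$ for each $x\in V(F_a)$, and these dominate no wire vertex in an odd column. Such a wire vertex has no bond edges, so it is dominated by itself or by an end of the corresponding edge of $F_a$. The rest of the dominating set therefore yields a vertex cover of $F_a$ of no greater size. Thus $\gamma(\Tdom(F)^+)=|V(F_a)|+\operatorname{vc}(F_a)$.

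(b) Every wire edge has an end of degree $2$, so a Hamiltonian cycle uses all wire edges, and hence no bond edge. It therefore alternates between wires from $v^-$ to $v^+$ and edges $v^+w^-$. Such cycles correspond exactly to directed Hamiltonian cycles of $F$.

(c) Some cut separates every pair and contains all $3hP$ edges of the paths joining the pairs. A cut that fails to separate a pair misses at least $h$ of these edges, and $h$ exceeds the total number of other edges. So a maximum cut separates every pair. It then splits each even column equally, and contains exactly half of the bond edges.

Subject to this, the sides of the vertices of $F$ and of the inner wire vertices can be chosen freely. The wire between $v$ and $\bar w$ can contribute $2a$ edges if $v$ and $\bar w$ are on the same side, and its best contribution otherwise is $2a-1$. The first case occurs exactly when $v$ and $w$ are separated.

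(d) Given a $(6a+2)$-colouring, call $z$ true if $z^0$ and $z^1$ have the same colour. Each clique $R$ uses every colour. So $z_i^0$ has the colour of $t_i$, while $z_i^1$ has the colour of $t_i$ if $z_i$ is true and that of $f_i$ if $z_i$ is false. The vertex $y$ has the colour of some $r_i$. Then $z_i^1$ does not have this colour, which means that the $i$-th literal is true. Hence $\varphi'$ is satisfied.

Conversely, split the colours into $3a+1$ ordered pairs. Give one pair to all the original variables and, for each $(i,s)$ with $s\ge1$, give another to all the variables $z_{c,i,s}$. Take a satisfying assignment of $\varphi'$. Colour $z^0$ with the first colour of its pair, and colour $z^1$ with the first or second according as $z$ is true or false. Distinct even columns use disjoint sets of colours, so all bond edges are properly coloured.

The variables of any one clause have distinct pairs. We can therefore colour $R$ so that $t_i$ and $f_i$ receive the first and second colours of the pair of $z_i$. Finally, give $y$ the colour of $r_i$ for some true literal.
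\end{proof}

We call a problem NP-complete (or GI-complete) \emph{on a class} if it lies in NP (or reduces to \textsc{Graph Isomorphism}) and there is a polynomial-time reduction establishing its hardness all of whose output graphs lie in that class.

\begin{thm}\label{thm-hard}
The class $\WWW=\WWW_{\mathbf a^*}$ is minimal of unbounded clique-width. On $\WWW$, the problems \textsc{Colouring}, \textsc{Dominating Set}, \textsc{Hamiltonian Cycle} and \textsc{Max-Cut} are NP-complete, and \textsc{Graph Isomorphism} is GI-complete. All five problems can be solved in polynomial time on every proper hereditary subclass of $\WWW$.
\end{thm}
\begin{proof}
Minimality follows from Theorem~\ref{thm-proper} and Lemma~\ref{lem-expander}. On a class of bounded clique-width, an expression with boundedly many labels can be found in polynomial time~\cite{os}. Polynomial-time algorithms are then given in~\cite{cmr} for \textsc{Dominating Set}, in~\cite{wanke} for \textsc{Hamiltonian Cycle} and \textsc{Max-Cut}, in~\cite{kr} for \textsc{Colouring}, and in~\cite{gs} for \textsc{Graph Isomorphism}.

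For hardness, we list the vertices $u_1,u_2,\dots$ by a fixed natural procedure, taking the inputs on each level in lexicographic order. For an input with $j$ vertices or variables, the test graph $T$ can be constructed in time polynomial in $j$. Its bonds are determined by $H_{m_j}$, whose vertices and their ancestors all have level at most $m_j$. The first $m_j$ levels can be constructed in time $2^{m_j^{O(1)}}$. As $m_j=O(\log\log j)$, this is polynomial in $j$. So $T^+\in\WWW$ can be computed in polynomial time.

The problems \textsc{Vertex Cover}, \textsc{Max-Cut} and \textsc{3-Sat} are NP-complete~\cite{gj}, as is \textsc{Directed Hamiltonian Cycle} with in-degrees and out-degrees at most $2$~\cite{plesnik}. Lemma~\ref{lem-reductions} gives the four NP-hardness statements. For \textsc{Graph Isomorphism}, take two non-empty graphs of the same order, add three universal vertices to each, and apply Lemma~\ref{lem-iso}.
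\end{proof}

\section{Concluding remarks}\label{sec-conclude}

Suppose that a family $\mathcal U$ of graphs is unavoidable, in the sense that every hereditary class of unbounded clique-width contains members of $\mathcal U$ of arbitrarily large clique-width. The hereditary class generated by $\mathcal U$ then contains every minimal class. By Theorem~\ref{thm-universal}, it contains all large graphs up to subdivisions and flips of arbitrarily slowly growing size. Any list of unavoidable induced subgraphs for clique-width must therefore be very different from a list of grids.

We have not classified the minimal classes. Also, unlike the minimality theorem of~\cite{bc2}, Theorem~\ref{thm-proper} bounds only the clique-width of proper subclasses, and makes no claim about their linear clique-width. Three questions seem to us the natural next ones.

\begin{enumerate}[label=(\alph*)]
\item Do the $N$-vertex graphs in every minimal class have clique-width $o(N)$? By Theorem~\ref{thm-universal}(b), no better general bound is possible.
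\item Is \textsc{Independent Set} polynomial on every minimal class? A bond forces an independent set to avoid an entire column, so our reductions do not adapt to this problem.
\item Can a minimal class defined by finitely many forbidden induced subgraphs have unbounded twin-width?
\end{enumerate}

\end{document}
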